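\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
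\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ber}{Ber}

\title{Harmonic Analysis on Takiff Supergroups of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Functions on a Takiff supergroup are the semi-classical states of the associated conformal field theory. Babichenko and Creutzig analysed them for ${\rm GL}(1|1)$ at order two. We consider every order $p\geq2$. For the compact forms of $\gl(m|n)$ and of the basic classical Lie superalgebras we prove an explicit Plancherel formula. It involves only irreducible typical representations, and the poles of its density at atypical weights are handled by a shift of contour. For ${\rm GL}(1|1)$ we also decompose the space of plane waves into indecomposable left-right modules. We find $p+1$ types and determine all their socle layers.
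\end{abstract}

\section{Introduction}

Wess--Zumino--Novikov--Witten (WZNW) theories on Lie supergroups form a large class of logarithmic conformal field theories. Much of their indecomposable structure is already visible in the semi-classical limit, where states are functions on the supergroup and currents are invariant vector fields. The study of such a theory therefore tends to begin with harmonic analysis, as in \cite{SS} for ${\rm GL}(1|1)$ and in \cite{QS} for supergroups of type~I.

The Takiff superalgebra of order $p$ of a Lie superalgebra $\g$ is $\g\otimes\C[t]/(t^p)$. The Lie algebras of order two go back to Takiff \cite{T}. Babichenko and Ridout \cite{BR} attached conformal field theories to superalgebras of order two. Higher orders arise from Galilean contractions \cite{RR}, and Quella \cite{Q} identified the theories of all orders as WZNW theories. As far as we know, the harmonic analysis has been carried out for just one of these supergroups. Babichenko and Creutzig \cite{BC} took $\g=\gl(1|1)$ and $p=2$, and studied plane waves multiplied by polynomials in one even coordinate. They sorted these into typical, semitypical and atypical functions, described the action of vector fields by explicit bases and diagrams, and found every simple module inside an infinite-dimensional indecomposable one. They did not give an inversion formula. Later work has been algebraic. Calixto and Macedo \cite{CM} studied extensions and blocks of finite-dimensional modules of map superalgebras. Chen and Wang \cite{CW} defined typical weights at all orders and, for $\gl(m|n)$ and $\mathfrak{osp}(2|2n)$, reduced the typical blocks of category $\mathcal O$ to the even subalgebra.

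For ordinary groups, the Plancherel formula of a group extension is classical \cite{KL}, and the Takiff groups of order two are treated in \cite{vD}. Inversion formulas are also known for Heisenberg--Clifford supergroups \cite{AHL,GM}. For a Takiff supergroup there are two further difficulties. The Plancherel density has poles at atypical weights, and a Berezin integral can acquire boundary terms when it is written in eigenvalue coordinates \cite{Ki,Ro}. On super-hyperbolic space, for example, poles of the density produce discrete contributions to Fourier inversion \cite{AP}.

Our main result, Theorem~\ref{thm:main}, is a Plancherel formula for every order $p\geq2$ and for the compact form of $\gl(m|n)$ or of any basic classical Lie superalgebra, with real parameter in the case of $D(2,1;a)$. Every compactly supported function is an explicit superposition of matrix elements of irreducible typical representations. The density is
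\[
\Bigg(\prod_{\alpha>0\ \text{even}}|\lambda(h_\alpha)|\Bigg/\prod_{\alpha>0\ \text{odd}}\lambda(h_\alpha)\Bigg)^{p},
\]
where $\lambda$ is the weight of the top layer $\g t^{p-1}$. The integral over $\lambda$ is taken along a contour that avoids the poles, and no further terms have to be added.

Plane waves do not have compact support, and among them the non-typical sectors do form summands of their own. Our second result, Theorem~\ref{thm:blocks}, extends the decomposition of \cite{BC} for ${\rm GL}(1|1)$ to every order. The three types of functions become $p+1$ types, labelled by a rank $r$. Up to a Clifford algebra and central generators, the sector of rank $r$ is the atypical sector of order $p-r$. This gives all indecomposable summands and a product formula for their socle layers, which refines \cite{BC} also for $p=2$.

Several tools are borrowed. We use Mackey induction, and Kirillov's method for proving that kernels are Schwartz functions (see \cite{CG}). The description of boundary terms as total derivatives is due to Rothstein \cite{Ro}, and the weighted monomial basis in Section~\ref{sec:gl11} is modelled on Jennings \cite{J}.

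Section~\ref{sec:harm} constructs the typical representations and proves the inversion formula. Section~\ref{sec:gl11}, which can be read independently, decomposes plane waves for ${\rm GL}(1|1)$ and finds the Jordan cells of the Laplacian. The last section lists what remains open.

\section{Harmonic analysis}\label{sec:harm}

After fixing notation we proceed in four steps:
\begin{enumerate}\itemsep=0pt
\item[1)] construct the typical representations by induction;
\item[2)] show that test functions act in them by operators that have a supertrace;
\item[3)] integrate the supertraces over all weights except the top one;
\item[4)] integrate over the top weight along a shifted contour.
\end{enumerate}

\subsection{Takiff supergroups}

Let $\g=\g_\ev\oplus\g_\od$ be $\gl(m|n)$ or a simple basic classical Lie superalgebra, with $a$ real in the case of $D(2,1;a)$. Let $\fk$ be the standard compact form of $\g_\ev$, for instance $\mathfrak u(m)\oplus\mathfrak u(n)$. Let $K$ be a connected Lie group with Lie algebra $\fk$ to which the action on $\g$ integrates. We allow $K$ to have a vector factor, so that the simply connected supergroup of \cite{BC} is included. The pair $(K,\g)$ defines a supergroup $G$ with real even coordinates and no reality condition on odd ones, that is, a cs-manifold in the sense of \cite{DM}. Subspaces of $\g$ and $\g^*$ are regarded as supermanifolds in the same way, and we compute with Grassmann-valued points.

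Let $T\subset K$ be a Cartan subgroup with real Lie algebra $\h$. Then $K/T$ is compact and $\g=\h_\C\oplus\m$. The space $\m$ has a basis of root vectors $e_{\pm\alpha}$, $\alpha\in R^+=R^+_\ev\sqcup R^+_\od$, with non-zero weights and the following properties. The vectors $e_\alpha$ and $e_{-\alpha}$ have opposite weights and equal parity. The bracket $h_\alpha=[e_\alpha,e_{-\alpha}]$ is a non-zero element of $\h$. All other brackets of basis vectors lie in $\m$. (For $\mathfrak{psl}(2|2)$ the odd roots are listed twice.) These are the only properties of $\g$ that we use.

We extend $\lambda\in\h^*$ by zero on $\m$ and define
\[
\Delta_\ev(\lambda)=\prod_{\alpha\in R_\ev^+}\lambda(h_\alpha),\qquad
\Delta_\od(\lambda)=\prod_{\alpha\in R_\od^+}\lambda(h_\alpha),\qquad
\Delta=\frac{|\Delta_\ev|}{\Delta_\od}.
\]
We call $\lambda$ \emph{regular} if $\Delta_\ev\Delta_\od(\lambda)\neq0$. Such a top weight is typical in the sense of \cite{BR,CW}. The symbol $\doteq$ denotes equality up to a non-zero constant that depends on neither functions nor weights. The coadjoint action is written as juxtaposition. For regular $\lambda$ the root basis gives
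\begin{equation}\label{eq:ber}
\Ber\big(\m\to\m^*,\ Y\mapsto Y\lambda\big)\doteq\Delta(\lambda)^2 .
\end{equation}

Fix $p\geq2$, let $t^p=0$, and write $\mathfrak a[j]=\bigoplus_{i\geq j}\mathfrak a t^i$ for a subspace $\mathfrak a\subset\g$. The Takiff supergroup of order $p$ is $G_p=G\ltimes\exp\g[1]$. Since weights occur in opposite pairs, all supergroups below are unimodular. We fix Haar measures once and for all, and put $\pi(f)=\int f(g)\pi(g)\,dg$ for a representation $\pi$ and a compactly supported smooth function $f$.

\subsection{Typical representations}

Set
\[
k=\lfloor p/2\rfloor,\qquad l=p-k,\qquad Q=T\exp\big(\h[1]+\m[k]\big).
\]
As $[\m[k],\m[l]]=0$, the space $\m[l]$ is an ideal in the Lie superalgebra $\fq$ of $Q$. Let $\bar Q=Q/\exp\m[l]$. A \emph{weight} is a triple $\chi=(\mu,\nu,\lambda)$, where $\mu$ is a unitary character of $T$, $\nu$ is a real linear form on $\h t+\dots+\h t^{p-2}$, and $\lambda\in\h^*$ is regular and is viewed as a form on $\h t^{p-1}$. We write $d\mu$, $d\nu$, $d\lambda$ for Haar measures, so $d\mu$ is counting measure when $T$ is compact. Each weight defines a representation $\omega_\chi$ of $\bar Q$, and hence of $Q$, in which $\h[1]$ acts by $i(\nu+\lambda)$.

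If $p$ is even, then $\bar Q=T\times\exp\h[1]$ is abelian and $\omega_\chi$ is the character $\chi$. If $p$ is odd, then
\[
\bar Q=(T\ltimes H)\times\exp\big(\h t+\dots+\h t^{p-2}\big).
\]
Here $H$ is the Heisenberg--Clifford supergroup of $\m t^k\oplus\h t^{p-1}$, with brackets $[e_\alpha t^k,e_{-\alpha}t^k]=h_\alpha t^{p-1}$. For the even roots we take the Schr\"odinger representation with central character $\lambda$, on its Schwartz space. For the odd roots we take the Fock space whose even vacuum is killed by $e_\alpha t^k$, $\alpha\in R^+_\od$. Then $\omega_\chi$ is the tensor product of the two. The group $T$ acts on it by $\mu$ times the oscillator rotations that fix the ground state. In both cases $\omega_\chi$ is irreducible.

Put $X=G_p/Q$ and $\fn=\m t\oplus\dots\oplus\m t^{k-1}$. The map $(g,Z)\mapsto g\exp(Z)Q$ identifies $X$ with $G\times_T\fn$. Left translation by $\exp\g[1]$ changes each component $Z_j$ of $Z=\sum Z_jt^j$ by a polynomial in the lower components. So the invariant measure on $X$ is $dx=dg\,dZ$, where $dg$ is the invariant measure on $G/T$. The \emph{typical representation} of weight $\chi$ is
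\[
\pi_\chi=\Ind_Q^{G_p}\omega_\chi .
\]
It acts by left translation on the smooth functions with $\Psi(xq)=\omega_\chi(q)^{-1}\Psi(x)$ that are Schwartz functions of $Z$ and of the oscillator coordinates.

The ideal $\fb=\g[l]$ is abelian. We write its dual as $\fb^*=\g^*\oplus\g^*t\oplus\dots\oplus\g^*t^{k-1}$, with $\g^*t^j$ paired with $\g t^{p-1-j}$. The coadjoint action on $\fb^*$ is then $t$-linear modulo $t^k$. Let $\chi_\fb\in\fb^*$ be the restriction of $\nu+\lambda$ to $\h[l]$, extended by zero on $\m[l]$. Then
\begin{equation}\label{eq:mult}
\big(\pi_\chi(\exp Y)\Psi\big)(x)=e^{i(x\chi_\fb)(Y)}\Psi(x),\qquad Y\in\fb .
\end{equation}
For $Z\in\fn$ and $\eta=\sum_{j=1}^{k-1}\eta_jt^j$ with $\eta_j\in\h^*$, we have
\begin{equation}\label{eq:orbit}
\exp(Z)(\lambda+\eta)=\lambda+\sum_{j=1}^{k-1}\big(Z_j\lambda+\eta_j+P_j\big)t^j,
\end{equation}
where $P_j$ is a polynomial in the $Z_i$, $\eta_i$ with $i<j$. By \eqref{eq:ber}, the map $(Z,\eta)\mapsto\exp(Z)(\lambda+\eta)-\lambda$ onto $\g^*t\oplus\dots\oplus\g^*t^{k-1}$ is therefore polynomial with polynomial inverse. Its Berezinian is $\doteq\Delta(\lambda)^{2k-2}$. Since the stabilizer of $\lambda$ in $G$ is $T$, it also follows that $x\mapsto x\chi_\fb$ is a closed embedding of $X$ into $\fb^*$.

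\subsection{The Fourier transform}

The Fourier transform of $f\in C_c^\infty(G_p)$ is the family of operators $\pi_\chi(f)$. Their integral kernels are
\begin{equation}\label{eq:kernel}
\mathcal K(x,x')=\int_Q f\big(xqx'^{-1}\big)\,\omega_\chi(q)\,dq .
\end{equation}

\begin{Lemma}\label{lem:schwartz}
Fix a regular $\lambda$. The kernel \eqref{eq:kernel} is a Schwartz kernel, and its Schwartz seminorms decrease rapidly in $(\mu,\nu)$. Hence $\pi_\chi(f)$ has a supertrace, and
\begin{equation}\label{eq:frob}
\str\pi_\chi(f)\doteq\int_X\str\omega_\chi(f^x)\,dx,\qquad f^x(q)=f\big(xqx^{-1}\big).
\end{equation}
This integral may be interchanged with integration over $\mu$ and $\nu$.
\end{Lemma}

\begin{proof}
Let $S=T\exp\g[1]$, with Lie superalgebra $\fs$, and let $\rho_\chi=\Ind_Q^S\omega_\chi$. It acts on Schwartz functions of $Z$ and of the oscillator coordinates. For $x=g\exp Z$ and $x'=g'\exp Z'$, formula \eqref{eq:kernel} is the kernel of $\rho_\chi(\varphi)$ with $\varphi(s)=f(gsg'^{-1})$. The body of $G/T$ is compact, and derivatives in $g$, $g'$ act only on $f$. So it suffices to estimate $\rho_\chi(\varphi)$ in terms of finitely many derivatives of $\varphi\in C_c^\infty(S)$, for fixed support.

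Let $\mathcal W$ be the algebra of differential operators in $Z$ and the oscillator coordinates whose coefficients are polynomial in these variables and in $\mu$, $\nu$. Here $\mu$ is identified with its differential. We claim that every element of $\mathcal W$ equals $\rho_\chi(u)$ for some $u\in U(\fs)$ independent of $\mu$, $\nu$. By \eqref{eq:mult} and \eqref{eq:orbit}, every polynomial in $Z$ is of this form, with $u\in U(\fb)$. For $Y\in\fs$ expand $\Ad(\exp Z)Y=\sum_aA_a(Z)Y_a$ in a basis of $\fs$. The $A_a$ are polynomials, so $\sum_aA_a(Z)\rho_\chi(Y_a)$ is of the required form too. This operator is minus the right derivative along $Y$ at the point $\exp Z$. For $Y\in\fq$ it equals $\omega_\chi(Y)$. This gives the oscillators, the components of $\nu$ and, after subtracting number operators, the components of $\mu$. For $Y\in\fn$ we get, modulo operators already found, polynomial vector fields that are related to the $\partial/\partial Z$ by a unipotent triangular matrix. The claim follows.

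The body of $S$ acts through polynomial changes of variables, phases and unitary oscillator operators. Expanding in the finitely many odd variables brings down a bounded number of derivatives and polynomial factors. Hence there is an integer $d$, independent of $\varphi$, such that
\[
|\langle\Psi',\rho_\chi(\varphi)\Psi\rangle|\leq C_\varphi\,(1+|\mu|+|\nu|)^d\,\|\Psi'\|_d\,\|\Psi\|_d .
\]
Here $\|\cdot\|_d$ is the $d$-th Sobolev norm of the harmonic oscillator in all even variables, and $C_\varphi$ is controlled by finitely many derivatives of $\varphi$. By the claim, for $w,w'\in\mathcal W$ we have $w\rho_\chi(\varphi)w'=\rho_\chi(\varphi')$, where $\varphi'$ is a derivative of $\varphi$. So this operator obeys the estimate with the same $d$. Take for $w$, $w'$ powers of the oscillator Hamiltonian and of $1+|\mu|^2+|\nu|^2$. Then the matrix elements of $\rho_\chi(\varphi)$ in the Hermite basis decrease rapidly in all indices and in $(\mu,\nu)$, which is the first assertion. The supertrace of an operator with Schwartz kernel is the integral over the diagonal, and the last assertion is Fubini's theorem.
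\end{proof}

\begin{Lemma}\label{lem:irr}
The representations $\pi_\chi$ are topologically irreducible.
\end{Lemma}

\begin{proof}
Let $W$ be a closed invariant graded subspace that is neither zero nor the whole space. By \eqref{eq:mult}, it is stable under multiplication by $a(x\chi_\fb)$ whenever $a$ is the Fourier transform of a test function on $\fb$. By continuity this holds for every Schwartz function $a$ on $\fb^*$. As $X\to\fb^*$ is a closed embedding, $W$ is stable under $C_c^\infty(X)$.

Choose a non-zero continuous functional that kills $W$, and compose it with $\pi_\chi(f)$ for $f$ close to the delta function. By Lemma~\ref{lem:schwartz}, the result is a non-zero Schwartz section of the dual bundle that kills $W$. Let $W'$ be the invariant space of all such sections. For $\Psi'\in W'$, $\Psi\in W$ and $a\in C_c^\infty(X)$ we have $\int_Xa\,\langle\Psi',\Psi\rangle\,dx=0$, so $\langle\Psi'(x),\Psi(x)\rangle=0$ identically. The values of $W$ at the base point form a $Q$-invariant space, and so do those of $W'$. Both are non-zero, because $W$ and $W'$ are stable under translations and invariant derivatives. They are orthogonal, which contradicts the irreducibility of $\omega_\chi$.
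\end{proof}

We now integrate the supertraces over $\mu$ and $\nu$. The result depends only on the restriction of $f$ to the top layer. For $\xi\in\g^*$ and $\lambda\in\h^*$ put
\begin{equation}\label{eq:PhiF}
\Phi(\xi)=\int_\g f\big(\exp(Yt^{p-1})\big)e^{i\xi(Y)}\,dY,\qquad
F(\lambda)=\int_{G/T}\Phi(g\lambda)\,dg .
\end{equation}
By the Paley--Wiener theorem, the coefficients of $\Phi$ in the odd variables are entire. Together with their derivatives, they decrease rapidly on every tube $|{\rm Im}\,\xi|\leq{\rm const}$. The same holds for $F$, which is a finite sum of integrals over $K/T$ of such derivatives multiplied by polynomials in $\lambda$.

\begin{Lemma}\label{lem:fibre}
For every regular $\lambda$,
\[
\int\str\pi_\chi(f)\,d\mu\,d\nu\doteq\Delta(\lambda)^{2-p}F(\lambda).
\]
\end{Lemma}

\begin{proof}
Let $\fc=\h t^{p-1}\oplus\m[l]\subset\fb$. We first show that, for $\varphi\in C_c^\infty(Q)$,
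\begin{equation}\label{eq:inner}
\int\str\omega_\chi(\varphi)\,d\mu\,d\nu\doteq\Delta(\lambda)^{k-l}\int_\fc\varphi(\exp Y)e^{i\lambda(Y)}\,dY .
\end{equation}
After integrating $\varphi$ over $\exp\m[l]$, this is a statement about $\bar Q$. For even $p$ it is Fourier inversion in $\mu$ and $\nu$.

For odd $p$, write the elements of $\bar Q$ as $sh$, with $s\in T\times\exp(\h t+\dots+\h t^{p-2})$ and $h\in H$. The operator $\omega_\chi(s)$ is the value at $s$ of the character $(\mu,\nu)$, times a rotation $\Gamma(s)$ that does not depend on $\mu$, $\nu$. The function $s\mapsto\str\big(\Gamma(s)\int_H\varphi(sh)\omega_\chi(h)\,dh\big)$ is smooth, compactly supported and independent of $\mu$, $\nu$. Fourier inversion therefore leaves its value at $s=1$, which is $\str\omega_\chi(\varphi|_H)$. In exponential coordinates, the character of the Schr\"odinger representation is a constant times $|\Delta_\ev(\lambda)|^{-1}e^{i\lambda}$ times the delta function of the non-central variables \cite{CG}. For an odd root put $a=e_\alpha t^k$ and $b=e_{-\alpha}t^k$. On their two-dimensional Fock space, the supertraces of $1$, $a$, $b$ vanish and $\str(ab-ba)=2i\lambda(h_\alpha)$. So the fermionic character is a constant times $\Delta_\od(\lambda)$ times the product of all odd coordinates, and this product is the odd delta function. Since $k-l=-1$, we obtain \eqref{eq:inner}.

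Let $\hat f$ be the Fourier transform on $\fb^*$ of $f\circ\exp|_\fb$. The corresponding transform of $f^x$ is $\xi\mapsto\hat f(x\xi)$. The annihilator of $\fc$ is $\fc^\perp=\h^*t\oplus\dots\oplus\h^*t^{k-1}$. Hence \eqref{eq:frob}, \eqref{eq:inner} and Fourier inversion on $\fb$ give
\[
\int\str\pi_\chi(f)\,d\mu\,d\nu\doteq\Delta^{k-l}\int_{G/T}dg\int_\fn dZ\int_{\fc^\perp}d\eta\;\hat f\big(g\exp(Z)(\lambda+\eta)\big).
\]
Change variables to $\zeta=\exp(Z)(\lambda+\eta)-\lambda$. This is a polynomial automorphism applied to a Schwartz function, so there are no boundary terms, and by \eqref{eq:orbit} it contributes the factor $\Delta^{2-2k}$. Finally $g$ acts linearly on $\zeta$ with Berezinian one, and
\[
\int\hat f(g\lambda+g\zeta)\,d\zeta=\int\hat f(g\lambda+\zeta)\,d\zeta\doteq\Phi(g\lambda).
\]
The total power of $\Delta$ is $k-l+2-2k=2-p$.
\end{proof}

\subsection{The measure in eigenvalue coordinates}

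It remains to recover $\int_{\g^*}\Phi$ from the orbital integral $F$. The Jacobian $\Delta^2=\Delta_\ev^2/\Delta_\od^2$ is singular on the real Cartan subalgebra. We move the whole cycle of integration away from the singularities before changing variables. The moved cycle need not be embedded, so the direction of the shift need not be invariant under the Weyl group.

\begin{Lemma}\label{lem:weyl}
Let $v\in\h^*$ satisfy $\Delta_\od(v)\neq0$. Then, with a constant independent of $v$,
\[
\int_{\g^*}\Phi\doteq\int_{\h^*+iv}\frac{\Delta_\ev(\lambda)^2}{\Delta_\od(\lambda)^2}\,F(\lambda)\,d\lambda .
\]
\end{Lemma}

\begin{proof}
Write points of $\g^*$ as $(\xi,\vartheta)$, with $\xi$ even and $\vartheta$ odd. Let $\delta(\xi)$ be the determinant of the form $\xi([\cdot,\cdot])$ on $\g_\od$, and let $\Omega=\{\delta\neq0\}$ in the complex space $\g_\ev^*$. The polynomial $\delta$ is $K$-invariant, and $\delta(\lambda)\doteq\Delta_\od(\lambda)^2$.

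Consider the polynomial map $\sigma(\theta,\xi')=\exp(\theta)\xi'$ from $\g_\od\times\Omega$ to $\g^*$. It is the identity on the body, and its linearization in $\theta$ has determinant $\doteq\delta$. So it is an isomorphism over $\Omega$. Its inverse has the form $\xi'=\xi+\tau(\xi,\vartheta)$, where $\tau$ is nilpotent with coefficients in $\C[\xi,\delta^{-1}]$. Define two holomorphic functions on $\Omega$,
\[
\Phi_1(\xi)=\int d\vartheta\,\Phi(\xi,\vartheta),\qquad
\Phi_2(\xi')=\int d\theta\,\Ber(d\sigma)\,\Phi\big(\sigma(\theta,\xi')\big).
\]
For $a\in C_c^\infty(\Omega\cap\fk^*)$, Berezin's change of variables formula gives $\int\Phi_2\,a\,d\xi'=\int d\xi\,d\vartheta\,\Phi\cdot a(\xi+\tau)$. Expanding in $\tau$ and integrating by parts yields the finite sum over multi-indices
\begin{equation}\label{eq:div}
\Phi_2=\Phi_1+\sum_{I\neq0}\frac{(-\partial_\xi)^I}{I!}\int d\vartheta\;\tau^I\,\Phi .
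\end{equation}
This holds on $\Omega\cap\fk^*$, and so on $\Omega$ by analytic continuation. Thus the holomorphic top form $(\Phi_2-\Phi_1)\,d\xi$ is exact. It has a primitive made of derivatives of $\Phi$ with coefficients in $\C[\xi,\delta^{-1}]$.

Now use the cycle
\[
K/T\times\h^*\to\Omega,\qquad(u,\lambda)\mapsto u(\lambda+iv).
\]
Its imaginary part is bounded. On it $|\delta|$ is bounded from below, because the $h_\alpha$ are real and so $|\Delta_\od(\lambda+iv)|\geq|\Delta_\od(v)|$. The primitive therefore decreases rapidly along the cycle, and Stokes' theorem shows that $\Phi_1\,d\xi$ and $\Phi_2\,d\xi$ have the same integral. The pull-back of $d\xi$ is $\doteq\Delta_\ev(\lambda+iv)^2du\,d\lambda$. Hence
\begin{equation}\label{eq:stokes}
\int_{\h^*+iv}\Delta_\ev(\lambda)^2\int_{K/T}\Phi_1(u\lambda)\,du\,d\lambda=
\int_{\h^*+iv}\Delta_\ev(\lambda)^2\int_{K/T}\Phi_2(u\lambda)\,du\,d\lambda .
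\end{equation}
On the left the integrand is entire and rapidly decreasing, so we may set $v=0$. The Weyl integration formula for $\fk^*$ then gives a non-zero constant times $\int_{\fk^*}\Phi_1=\int_{\g^*}\Phi$.

For the right-hand side, note that $(\theta,u)\mapsto\exp(\theta)uT$ identifies $\g_\od\times K/T$ with $G/T$. Under this identification, $\sigma(\theta,u\lambda)$ is the orbit map $(g,\lambda)\mapsto g\lambda$. The orbit map is equivariant, so it pulls the flat measure of $\g^*$ back to $dg\,d\lambda$ times a function of $\lambda$. By \eqref{eq:ber}, evaluation at the base point shows that this function is $\doteq\Delta^2$. The chain rule now gives
\[
\Delta_\ev(\lambda)^2\int_{K/T}\Phi_2(u\lambda)\,du\doteq\frac{\Delta_\ev(\lambda)^2}{\Delta_\od(\lambda)^2}\,F(\lambda)
\]
for real regular $\lambda$, and hence wherever $\Delta_\od(\lambda)\neq0$. Inserting this into \eqref{eq:stokes} proves the lemma.
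\end{proof}

\subsection{The Plancherel formula}

\begin{Theorem}\label{thm:main}
Let $p\geq2$. For $f\in C_c^\infty(G_p)$ and regular $\lambda\in\h^*$ put
\[
J_f(\lambda)=\bigg(\frac{|\Delta_\ev(\lambda)|}{\Delta_\od(\lambda)}\bigg)^{p}\int\str\pi_{(\mu,\nu,\lambda)}(f)\,d\mu\,d\nu .
\]
Then $\Delta_\od^2J_f$ extends to an entire function that decreases rapidly on tubes. There is a constant $c\neq0$, depending only on $G_p$ and the normalization of measures, such that for every $v\in\h^*$ with $\Delta_\od(v)\neq0$,
\begin{equation}\label{eq:planch}
f(1)=c\int_{\h^*+iv}J_f(\lambda)\,d\lambda
=c\lim_{\varepsilon\downarrow0}\int_{\h^*}\bigg(\frac{\Delta_\od(\lambda)}{\Delta_\od(\lambda+i\varepsilon v)}\bigg)^{2}J_f(\lambda)\,d\lambda .
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:fibre}, the function $A=\Delta_\od^2J_f$ satisfies $A\doteq\Delta_\ev^2F$, which proves the first statement. Fourier inversion on the top layer gives $f(1)\doteq\int_{\g^*}\Phi$, so the first equality is Lemma~\ref{lem:weyl}. For $0<\varepsilon<1$ we can shift $\lambda$ by $i(1-\varepsilon)v$ without meeting a pole, and obtain
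\[
\int_{\h^*}\frac{A(\lambda)}{\Delta_\od(\lambda+i\varepsilon v)^2}\,d\lambda=\int_{\h^*}\frac{A(\lambda+i(1-\varepsilon)v)}{\Delta_\od(\lambda+iv)^2}\,d\lambda .
\]
The second equality follows by dominated convergence.
\end{proof}

The last expression in \eqref{eq:planch} involves real weights only. We abbreviate it as $\int\str\pi_\chi(f)\,d{\rm Pl}(\chi)$.

\begin{Corollary}
For $f,f_1,f_2\in C_c^\infty(G_p)$ we have
\begin{gather*}
f(g)=\int\str\big(\pi_\chi(g)^{-1}\pi_\chi(f)\big)\,d{\rm Pl}(\chi),\\
\int_{G_p}f_1(g)f_2\big(g^{-1}\big)\,dg=\int\str\big(\pi_\chi(f_1)\pi_\chi(f_2)\big)\,d{\rm Pl}(\chi).
\end{gather*}
In particular, the Fourier transform embeds the left-right module $C_c^\infty(G_p)$ into the product of the spaces of Schwartz kernels on the irreducible representations $\pi_\chi$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the translate $f(g\,\cdot)$, whose transform is $\pi_\chi(g)^{-1}\pi_\chi(f)$, and to the convolution $f_1*f_2$.
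\end{proof}

\begin{Remark}
For $\gl(1|1)$ the space $X$ is purely odd and $\pi_\chi$ has dimension $2^p$. Let $\tilde e$, $\tilde n$ be the components of $\lambda$ along the usual generators $E$, $N$. The density is then $\tilde e^{-p}$. Write $\Phi=\Phi_{0}+\vartheta^+\vartheta^-\Phi_{\rm top}$, omitting odd terms. Acting on $\lambda$ with $\exp\theta$ produces odd coordinates proportional to $\tilde e\theta^\pm$, and shifts $\tilde n$ by a non-zero multiple of $\tilde e\theta^+\theta^-$. Hence
\[
J_f=c_1\Phi_{\rm top}+c_2\,\tilde e^{-1}\,\partial_{\tilde n}\Phi_0,\qquad c_1c_2\neq0 .
\]
So $J_f$ is in general not integrable on the real contour. Its polar part is a total derivative, which shows directly why the result does not depend on $v$.
\end{Remark}

\section{Decomposing functions for ${\rm GL}(1|1)$}\label{sec:gl11}

In this section $\g=\gl(1|1)$, and $p=1$ is allowed. The Takiff superalgebra has generators $N_a$, $E_a$, $\psi^\pm_a$ with $0\leq a<p$, and its non-zero brackets are
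\[
[N_a,\psi_b^\pm]=\pm\psi^\pm_{a+b},\qquad\{\psi_a^+,\psi_b^-\}=E_{a+b}.
\]
Generators with index at least $p$ are zero. We denote the enveloping algebra by $U$.

\subsection{The space of functions}

Parametrize the simply connected supergroup by
\[
g=e^{i\sum\theta_a^+\psi_a^+}\,e^{i\sum(x_aE_a+y_aN_a)}\,e^{i\sum\theta_a^-\psi_a^-}.
\]
Let $\cF$ be spanned by the plane waves $\exp\big(i\sum(e_ax_a+n_ay_a)\big)$, with $e,n\in\C^p$, multiplied by polynomials in $y_1,\dots,y_{p-1}$ and the odd coordinates. For $p=2$ this is the space studied in \cite{BC}, with complex momenta allowed.

The space $\cF$ consists exactly of the matrix elements of finite-dimensional $U$-modules on which $N_0$ and all $E_a$ are diagonalizable. Such matrix elements lie in $\cF$, by the Jordan decomposition of the middle factor of $g$. Conversely, the even invariant vector fields are constant derivatives in $x$, $y$ plus terms linear in $\theta\,\partial_\theta$. They act locally finitely on $\cF$, with $N_0$ and $E_a$ diagonalizable. Since $U$ is finite over the enveloping algebra of the even part, each $f\in\cF$ generates a finite-dimensional module of the stated kind, and $f$ is a matrix element of it.

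Taylor expansion at the identity thus embeds $\cF$ into $U^*$, and the left-right action becomes the natural bimodule structure. We have $\cF=\bigoplus_e\cF_e$, where $\cF_e$ consists of forms on
\[
U_e=U/(E_0-e_0,\dots,E_{p-1}-e_{p-1}).
\]
The \emph{rank} of $e$ is the least $r\geq0$ such that $e_a=0$ for all $a\geq r$. We call $e$ typical if $r=p$, atypical if $r=0$, and semitypical otherwise. For $p=2$ this agrees with \cite{BC,BR}.

\subsection{Separating a Clifford algebra}

Fix $e$ of rank $r$. Put $\epsilon=\sum_{c<r}e_{r-1-c}\,t^c$ if $r>0$, and $\epsilon=1$ if $r=0$. This is a unit of $\C[t]/(t^p)$, and $e_a$ is the coefficient of $t^{r-1}$ in $\epsilon t^a$. So the elements $\gamma_a^+=\psi_a^+$ and $\gamma_a^-=\psi^-\otimes\epsilon^{-1}t^a$ of $U_e$ satisfy
\[
[N_a,\gamma_b^\pm]=\pm\gamma^\pm_{a+b},\qquad\{\gamma_a^+,\gamma_b^-\}=\delta_{a+b,r-1}.
\]
The $\gamma_b^\pm$ with $b<r$ generate a Clifford algebra $\End(\Lambda)$, where $\Lambda$ is the Fock space of dimension $2^r$. The $N_a$ do not preserve this subalgebra, but a suitable correction commutes with it. For $0\leq a<p$ define
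\[
X_a=\sum_{\substack{i,j\geq0\\ i+j=r+a-1}}\gamma_i^+\gamma_j^-,\qquad M_a=N_a-X_a .
\]

\begin{Lemma}\label{lem:cliff}
There is an isomorphism of superalgebras $U_e\cong\End(\Lambda)\otimes U(\fw)$. Here $\fw$ is the Lie superalgebra with basis $M_a$ $(0\leq a<p)$ and $\gamma_b^\pm$ $(r\leq b<p)$, whose only non-zero brackets are $[M_a,\gamma_b^\pm]=\pm\gamma^\pm_{a+b}$.
\end{Lemma}

\begin{proof}
The commutator $[X_a,\gamma_b^\pm]$ equals $\pm\gamma^\pm_{a+b}$ for $b<r$, and vanishes for $b\geq r$. So $M_a$ commutes with $\End(\Lambda)$ and acts on the remaining $\gamma_b^\pm$ as stated. These remaining elements anticommute with all $\gamma$'s.

Next, $[M_a,M_b]=[N_b,X_a]-[M_a,X_b]$. Put $d=r+a+b-1$ and $z_i=\gamma_i^+\gamma^-_{d-i}$. Then
\[
[N_b,X_a]=\sum_{i=b}^{d}z_i-\sum_{i=0}^{r+a-1}z_i,\qquad
[M_a,X_b]=\sum_{i=r+a}^{d}z_i-\sum_{i=0}^{b-1}z_i .
\]
The difference is $\sum_{i=0}^dz_i-\sum_{i=0}^dz_i=0$, so the $M_a$ commute with each other. We thus have a homomorphism $\End(\Lambda)\otimes U(\fw)\to U_e$. Filter $U_e$ by the degree in the $N_a$. The leading terms of the ordered monomials in the $\gamma$'s and $M$'s form a Poincar\'e--Birkhoff--Witt basis of $U_e$, so the homomorphism is bijective.
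\end{proof}

For $n\in\C^p$ let $\C_n$ be the one-dimensional $\fw$-module on which $M_a$ acts by $n_a$, and set $L_{e,n}=\Lambda\otimes\C_n$. The $X_a$ vanish on the vector that is killed by all $\gamma^-_b$. So $L_{e,n}$ is the simple module of lowest weight $(e,n)$. We do not distinguish modules that differ only in parity.

\subsection{Typical, semitypical and atypical modules}

Let $\mathbf u=(1,0,\dots,0)\in\C^p$. Define the class $[n]$ to be $\{n\}$ if $r=p$, and $n+\Z\mathbf u$ if $r<p$. We number socle layers so that the socle itself is layer $0$.

\begin{Theorem}\label{thm:blocks}
Let $e$ have rank $r$. Under the left-right action,
\[
\cF_e=\bigoplus_{[n]}\cB_{e,[n]}
\]
with indecomposable summands. The socle series of $\cB_{e,[n]}$ is exhaustive, and its layers are sums of the modules $L_{e,n'}^*\otimes L_{e,n''}$ with $n',n''\in[n]$. For each $n'\in[n]$, the multiplicity of $L_{e,n'+j\mathbf u}^*\otimes L_{e,n'}$ in layer $d$ is the coefficient of $q^dz^j$ in
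\begin{equation}\label{eq:H}
H_{p,r}(q,z)=\frac{1}{(1-q)^{p-1}}\prod_{i=1}^{p-r}\big(1+zq^i\big)\big(1+z^{-1}q^i\big).
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:cliff}, every $U_e$-module has the form $\Lambda\otimes V$ for a $\fw$-module $V$. The element $X_0$ lies in $\End(\Lambda)$ and is the number operator. So $N_0=M_0+X_0$ is diagonalizable exactly when $M_0$ is. Therefore
\[
\cF_e=\End(\Lambda)^*\otimes\cF(\fw),
\]
where $\cF(\fw)$ is the space of matrix elements of finite-dimensional $\fw$-modules with $M_0$ diagonalizable. The matrix factor affects neither summands nor socle series, so it suffices to study $\cF(\fw)$.

For $a\geq1$ the operator $\ad M_a$ is nilpotent. The joint generalized eigenspaces of $M_1,\dots,M_{p-1}$ in a $\fw$-module are therefore submodules, and $\cF(\fw)$ splits accordingly. Fix eigenvalues $n_1,\dots,n_{p-1}$ and put $m_a=M_a-n_a$. Let $\cR$ be the algebra generated by the $m_a$ $(a\geq1)$ and the $\gamma_b^\pm$ $(b\geq r)$, and let $I\subset\cR$ be the ideal they generate. Then $U(\fw)=\cR\otimes\C[M_0]$. The odd generators generate a nilpotent ideal, so $I$ acts nilpotently on every finite-dimensional module with these eigenvalues. As $M_0$ is diagonalizable, such a module is semi-simple exactly when $I$ kills it.

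Give $m_a$ degree $1$ and $\gamma^\pm_{r+i}$ degree $i+1$. We claim that $I^d$ is spanned by the ordered monomials of degree at least $d$. The only non-trivial reordering relation is $m_a\gamma_b^\pm=\gamma_b^\pm m_a\pm\gamma^\pm_{a+b}$. It does not lower the degree, because $a\geq1$. This gives one inclusion. The other follows from
\[
\gamma^\pm_{r+i}=(\pm\ad m_1)^i\,\gamma_r^\pm\in I^{i+1}.
\]

For an ordered monomial $w$ and $n_0\in\C$, define a form on $U(\fw)$ by
\[
\phi_{w,n_0}\big(w'P(M_0)\big)=\delta_{w,w'}\,P(n_0),
\]
where $w'$ is an ordered monomial and $P$ a polynomial. For $d>\deg w$ this is a matrix element of the module $\cR/I^d$ whose generator has $M_0$-eigenvalue $n_0$. Conversely, a matrix element built on an eigenvector of $M_0$ vanishes on $I^d\,\C[M_0]$ for some $d$, and so is a finite combination of these forms. Hence the $\phi_{w,n_0}$ are a basis of the part of $\cF(\fw)$ under consideration. The eigenvalues of $M_0$ on $\phi_{w,n_0}$ from the two sides are $n_0$ and $n_0+j$, where $j$ is the number of factors $\gamma^+$ in $w$ minus the number of factors $\gamma^-$. Consequently the $\phi_{w,n_0}$ with $(n_0,\dots,n_{p-1})$ in a fixed class $[n]$ span a sub-bimodule. Its tensor product with $\End(\Lambda)^*$ is $\cB_{e,[n]}$, by definition.

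A form belongs to the part of the socle series made of layers $0,\dots,d$ exactly when it is killed by every product of $d+1$ elements of $I$, each acting from either side. This means that it vanishes on the two-sided ideal $I^{d+1}\C[M_0]$. By the claim, layer $d$ has as a basis the $\phi_{w,n_0}$ with $\deg w=d$. Counting monomials by degree and by $j$ gives \eqref{eq:H}.

It remains to prove indecomposability. Let $\Pi$ be an idempotent endomorphism of the sub-bimodule belonging to $[n]$. The socle is the sum of the pairwise non-isomorphic lines $\C\phi_{1,n_0}$, so $\Pi$ acts on them by scalars $c(n_0)\in\{0,1\}$. If $r=p$, there is only one such line. If $r<p$, consider $\phi=\phi_{\gamma_r^+,n_0}$. Up to scale, it is the only vector in the first two layers with eigenvalues $n_0$ and $n_0+1$, so $\Pi\phi$ is a multiple of $\phi$. Now
\[
\phi\big(\gamma_r^+P(M_0)\big)=P(n_0),\qquad\phi\big(P(M_0)\gamma_r^+\big)=P(n_0+1),
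\]
and $\phi$ vanishes on $I^2\C[M_0]$. Acting with $\gamma_r^+$ from the two sides thus sends $\phi$ to $\pm\phi_{1,n_0}$ and $\pm\phi_{1,n_0+1}$. Hence $c(n_0)=c(n_0+1)$. In both cases $\Pi$ is $0$ or $1$ on the socle. Every non-zero sub-bimodule meets the socle, so $\Pi=0$ or $\Pi=1$.
\end{proof}

\begin{Remark}
For $r<p$, the elements $M_{p-r},\dots,M_{p-1}$ are central in $\fw$, and the other generators span a copy of the atypical algebra of order $p-r$. So $\cB_{e,[n]}$ is the tensor product of $\End(\Lambda)^*$, an atypical summand of order $p-r$, and a polynomial ring in $r$ variables. For $p=2$ and $r=1$, this explains why the semitypical diagram of \cite{BC} has the shape of the atypical module of ordinary ${\rm GL}(1|1)$ found in \cite{SS}. The three types of \cite{BC} have the socle series
\[
H_{2,2}=\frac1{1-q},\qquad H_{2,1}=\frac{(1+zq)(1+z^{-1}q)}{1-q},\qquad H_{2,0}=\big(1+zq^2\big)\big(1+z^{-1}q^2\big)H_{2,1}.
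\]
\end{Remark}

\subsection{The Laplace operator}

The Laplacian is the action of the central element
\[
C=\sum_{a+b=p-1}\big(N_aE_b-\psi_a^+\psi_b^-\big).
\]
For $p=2$ it is the operator $\Delta_1$ of \cite{BC}, up to a multiple of $E_1$.

\begin{Corollary}
On the summand $\cB_{e,[n]}$ the Laplacian behaves as follows.
\begin{enumerate}\itemsep=0pt
\item[{\rm 1)}] If $e=0$, it is nilpotent and its largest Jordan cells have size $p+1$.
\item[{\rm 2)}] If $e_a\neq0$ for some $a\leq p-2$, it has Jordan cells of unbounded size.
\item[{\rm 3)}] If $e_{p-1}$ is the only non-zero component of $e$, it is a scalar.
\end{enumerate}
\end{Corollary}

\begin{proof}
The algebra $\cR$ acts faithfully on the summand, since $\bigcap_dI^d=0$. For $e=0$ we have $C=-\sum_{a+b=p-1}\gamma_a^+\gamma_b^-$ in an exterior algebra on $2p$ generators, so $C^p\neq0=C^{p+1}$.

For $e\neq0$ insert $\psi_b^-=\sum_{c<r}e_{r-1-c}\,\gamma^-_{b+c}$. Since $\gamma_a^+=0$ for $a\geq p$, we have $\sum_{a+b=p-1}\gamma_a^+\gamma^-_{b+c}=X_{p-r+c}$. Therefore
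\[
C=\sum_{b<r}e_b\,M_{p-1-b}\qquad\text{in }U_e .
\]
In case 3) this is $e_{p-1}M_0$, which is a scalar on the summand. In case 2) its locally nilpotent part is the non-zero linear form $\sum_{b\leq p-2}e_b\,m_{p-1-b}$, and no power of this form vanishes in $\cR$.
\end{proof}

\section{Conclusion}

We have obtained a Plancherel formula for Takiff supergroups of every order $p\geq2$ over the compact forms of the basic classical Lie superalgebras. For ${\rm GL}(1|1)$ we have also found the indecomposable summands of the space of plane waves and their socle series. In the inversion formula the non-typical weights appear only as poles, while among plane waves they label indecomposable summands of $p$ further types.

Three questions are not answered here. First, Lemma~\ref{lem:weyl} uses the compactness of $K/T$ to keep the imaginary part of the cycle bounded. Non-compact real forms such as ${\rm PSU}(1,1|2)$ need another argument. Second, we determined socle series only for $\gl(1|1)$. In higher rank the bracket of two odd generators is no longer central, so Lemma~\ref{lem:cliff} does not apply as it stands. Third, our results are semi-classical. It would be interesting to lift the generators $M_a$ to the free field realizations of \cite{BC}, and to compare \eqref{eq:H} with the bulk state space of the WZNW theory.

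\end{document}
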